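# Isoperimetric sectors with density $r^p$: both transition angles, uniqueness, and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the isoperimetric problem in every planar sector with density $r^p$, $p>0$. We prove the conjecture of Díaz, Harman, Howe and Thompson that semicircles through the vertex are isoperimetric exactly when the angle is at least $\pi(p+2)/(2p+2)$. At every angle we prove uniqueness up to dilation and reflection, and we compute the sharp constant. This also classifies the minimizers for two power weights in the plane. In $\mathbb R^n$, $n\ge3$, with perimeter weight $|x|^k$, $k>0$, and volume weight $|x|^l$, we show that the corresponding transition occurs exactly at $l=k$.

## 1. Introduction

### 1.1. Previous results

Fix $p>0$ and $\theta_0>0$, and give the sector $\{r>0,\ 0<\theta<\theta_0\}$ the metric $dr^2+r^2d\theta^2$. Let $V(E)$ and $P(E)$ be the area and perimeter of $E$ weighted by $r^p$. The edges of the sector do not count as perimeter, and sets are identified up to null sets. By scaling, the isoperimetric regions are the minimizers of
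$$J(E)=\frac{P(E)^{p+2}}{\big((p+2)V(E)\big)^{p+1}},\qquad 0<V(E)<\infty .$$
Put
$$\Theta_1=\frac{\pi}{\sqrt{p+1}},\qquad \Theta_2=\frac{\pi(p+2)}{2p+2}.$$

Building on the case $\theta_0=\pi$ [DDNT], Díaz, Harman, Howe and Thompson [DHHT, Thm. 4.17] proved that there are two transition angles $\theta_1<\theta_2$. Isoperimetric curves are circular arcs about the origin for $\theta_0<\theta_1$, and semicircles through the origin for $\theta_0>\theta_2$. In between they are *undularies*, that is, nonconstant positive polar graphs of constant generalized curvature. They showed that
$$\frac{\pi}{p+1}\le\theta_1\le\Theta_1,\qquad \Theta_2\le\theta_2\le\pi ,$$
and conjectured that $\theta_1=\Theta_1$ and $\theta_2=\Theta_2$ [DHHT, Conj. 4.18]. They also observed numerically that the half period of the undularies appears to be monotone [DHHT, Rem. 5.3].

McGillivray [McG, Thm. 1.1] proved $\theta_1=\Theta_1$, in the equivalent two-weight form described in §1.3. Fan, Li and Zhang [FLZ] recently proved the analogous symmetry threshold in dimensions $n\ge3$, conjectured in [ABCMP]. These theorems determine when centred balls minimize. To my knowledge, the bounds on $\theta_2$ have not been improved, and neither uniqueness nor the sharp constant was known in the undulary range.

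### 1.2. New results in sectors

Write $q=p+1$ and
$$W(t)=\frac{qe^{t}+e^{-qt}}{q+1}.$$
This function is strictly convex, with minimum $W(0)=1$. For $0<m<1$, let $t_-<0<t_+$ be the roots of $mW=1$. Define the curve $\mathcal U_m$ by
$$r=e^t,\qquad \theta=\int_t^{t_+}\frac{mW(\tau)\,d\tau}{\sqrt{1-m^2W(\tau)^2}},\qquad t_-\le t\le t_+ .$$
This is half a period of an undulary. It subtends the angle
$$T(m)=\int_{t_-}^{t_+}\frac{mW(t)\,dt}{\sqrt{1-m^2W(t)^2}} .$$

**Theorem 1.** *We have $T'<0$ on $(0,1)$, $T(1-)=\Theta_1$ and $T(0+)=\Theta_2$.*

**Theorem 2.** *For all $p,\theta_0>0$, the isoperimetric region exists and is unique up to dilation and the reflection $\theta\mapsto\theta_0-\theta$. It is bounded by*

1. *the arc $r=1$, if $\theta_0\le\Theta_1$;*
2. *the undulary $\mathcal U_m$ with $m=T^{-1}(\theta_0)$, if $\Theta_1<\theta_0<\Theta_2$;*
3. *the semicircle $r=\cos\theta$, $0\le\theta\le\pi/2$, if $\theta_0\ge\Theta_2$.*

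*In all three cases the minimum of $J$ is*
$$\mathcal J_p(\theta_0)=(p+2)\int_0^1\mu^{p+1}\min\{\theta_0,T(\mu)\}\,d\mu . \tag{1}$$

In particular, Conjecture 4.18 of [DHHT] holds, and each $\mathcal U_m$ is isoperimetric in exactly one sector. Part 1 is McGillivray's theorem, of which we obtain an independent proof.

### 1.3. New results for two power weights

For a set of locally finite perimeter in $\mathbb R^n\setminus\{0\}$, $n\ge2$, put
$$P(E)=\int_{\partial^*E\setminus\{0\}}|x|^k\,d\mathcal H^{n-1},\qquad V(E)=\int_E|x|^l\,dx .$$
We assume
$$k-1<l<\frac{nk}{n-1}, \tag{2}$$
and write
$$\alpha=l-k+1,\qquad \beta=k+n-1,\qquad \gamma=\frac{\beta}{\alpha+\beta}.$$
Condition (2) says that $0<(n-1)\alpha<\beta$. A *minimizer* is a set attaining the scale-invariant infimum $I=\inf P(E)/V(E)^\gamma$, taken over $0<V(E)<\infty$.

**Corollary 3.** *Let $n=2$ and assume (2). The minimizer is unique up to rotation and dilation. It is*

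- *a centred disc if $\alpha\beta\le1$;*
- *the pinched disc $\{r^\alpha<\cos\alpha\theta,\ |\theta|<\pi/(2\alpha)\}$ if $1/\alpha+1/\beta\le2$;*
- *otherwise, a smooth nonradial star-shaped domain containing the origin, obtained from an undulary by the change of variables in §4.*

*With $p=\beta/\alpha-1$, the sharp constant is $I=(l+2)^\gamma\big(2\mathcal J_p(\pi\alpha)/\alpha\big)^{1-\gamma}$.*

For $k>0$ the two thresholds are $l=k-1+\frac1{k+1}$ and $l=k-1+\frac{k+1}{2k+1}$. This completes the proof of [DHHT, Conj. 4.22].

In the plane, then, the boundary passes through the origin for a whole interval of exponents $l$. In higher dimensions this interval is a single point.

**Theorem 4.** *Let $n\ge3$ and $k>0$, and assume (2). Every minimizer $E$ is a bounded domain of revolution whose boundary is a smoothly embedded sphere. Let $x_0\in\overline E$ be farthest from the origin, and let $D$ be the open ball with diameter $[0,x_0]$.*

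1. *If $l<k$, then $0$ is an interior point of $E$, the outer normal satisfies $x\cdot\nu>0$ on $\partial E$, and $E\supset D$.*
2. *If $l=k$, then $E=D$.*
3. *If $l>k$, then $0\notin\overline E$ and $E\subset D$.*

Part 2 is the theorem of Boyer, Brown, Chambers, Loving and Tammen [BBCLT], which our argument recovers. For $\alpha\beta\le n-1$ the minimizers are centred balls by [FLZ], whose proof includes a star-shapedness step based on stability. Theorem 4 covers the whole range (2) and locates the second transition. We do not claim uniqueness of the nonradial minimizers when $n\ge3$ and $l\neq k$.

**Sources of the methods.** Theorem 1 rests on the fact that the Mellin transform of $T$ is a ratio of gamma functions. Rothe [R] studied the Lotka–Volterra period through its Laplace transform. Logarithmic complete monotonicity of gamma ratios is treated in general in [KP]; we prove the case we need. The reduction to a generating curve in §3 is standard (compare [C, BBCLT, McG, FLZ]). The comparison of principal curvatures in §5 is inspired by [C, BBCLT].

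## 2. The period: proof of Theorem 1

The map $\xi=\operatorname{sgn}(t)\sqrt{W(t)^2-1}$ is a smooth diffeomorphism of $\mathbb R$. Regard $w=W\,dt/d\xi$ as a function of $\xi$. The substitution $\xi=\sqrt{m^{-2}-1}\,\sin\sigma$ gives
$$T(m)=\int_{-\pi/2}^{\pi/2}w\big(\sqrt{m^{-2}-1}\,\sin\sigma\big)\,d\sigma .$$
Hence $T$ is smooth on $(0,1)$.

**Step 1: the Mellin transform.** Let $a=1/(q+1)$ and $b=q/(q+1)$, so that $a+b=1$ and $a\ne b$. For $z>0$ put
$$M(z)=z\int_0^1m^{z-1}T(m)\,dm=z\int_0^\infty e^{-zx}\,T(e^{-x})\,dx .$$
By Tonelli's theorem and the substitution $u=mW(t)$ at fixed $t$,
$$M(z)=z\int_0^1\frac{u^z\,du}{\sqrt{1-u^2}}\cdot\int_{\mathbb R}W(t)^{-z}\,dt .$$
The beta integral and the duplication formula give
$$z\int_0^1\frac{u^z\,du}{\sqrt{1-u^2}}=\frac{\sqrt\pi\,\Gamma(\frac{z+1}2)}{\Gamma(z/2)}=\frac{2^{1-z}\pi\,\Gamma(z)}{\Gamma(z/2)^2}.$$
With $v=qe^{(q+1)t}$ we have $W=a^ab^b\,v^{-b}(1+v)$ and $dt=a\,dv/v$. Therefore
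$$\int_{\mathbb R}W^{-z}\,dt=\frac{a}{(a^ab^b)^z}\,\frac{\Gamma(az)\Gamma(bz)}{\Gamma(z)} .$$
Multiplying, we find
$$M(z)=2\pi a\,\frac{\Gamma(az)\,\Gamma(bz)}{(2a^ab^b)^z\,\Gamma(z/2)^2}. \tag{3}$$
In particular $M(0+)=\pi/(2b)=\Theta_2$.

**Step 2: a positive kernel.** Binet's formula states that
$$\log\Gamma(z)=\Big(z-\frac12\Big)\log z-z+\frac12\log2\pi+\int_0^\infty h(x)e^{-zx}\,\frac{dx}x,\qquad h(x)=\frac1{e^x-1}-\frac1x+\frac12 .$$
Insert this in (3). The elementary factors combine to $\pi\sqrt{a/b}=\Theta_1$, so
$$M(z)=\Theta_1\exp\Big(\int_0^\infty e^{-zx}g(x)\,dx\Big), \tag{4}$$
where
$$x\,g(x)=h(x/a)+h(x/b)-2h(2x)=\frac1{e^{x/a}-1}+\frac1{e^{x/b}-1}-\frac2{e^{2x}-1}.$$
Since $h(x)=O(x)$ at $0$, the function $g$ is bounded. It is also continuous and decays exponentially.

For fixed $x>0$, let $f(\sigma)=1/(e^{x/\sigma}-1)$. Its derivative
$$f'(\sigma)=\frac1x\left(\frac{x/(2\sigma)}{\sinh\big(x/(2\sigma)\big)}\right)^2$$
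is strictly increasing in $\sigma>0$. So $f$ is strictly convex, and
$$x\,g(x)=f(a)+f(b)-2f(1/2)>0 .$$

**Step 3: inversion.** Let $G=\sum_{j\ge1}g^{*j}/j!$, where $*$ denotes convolution on $(0,\infty)$. Since $g^{*j}(x)\le\|g\|_\infty^j\,x^{j-1}/(j-1)!$, the series converges uniformly on bounded intervals. Thus $G$ is continuous and positive.

Expanding the exponential in (4) gives $M(z)=\Theta_1\big(1+\int_0^\infty e^{-zx}G(x)\,dx\big)$. By uniqueness of the Laplace transform,
$$T(e^{-x})=\Theta_1\Big(1+\int_0^xG\Big),\qquad x>0 .$$
Hence $T'<0$, $T(1-)=\Theta_1$, and $T(0+)=\Theta_1\big(1+\int_0^\infty G\big)=M(0+)=\Theta_2$. ∎

## 3. Reduction to one curve

In this section $n\ge2$ and (2) holds. For $n=2$, "revolution about the $x_1$-axis" means reflection in that axis. We write $B_\rho$ for the centred ball of radius $\rho$ and $\operatorname{Per}$ for Euclidean perimeter. We use two known results.

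**Regularity** [T]. Suppose that, locally in an open set, $\operatorname{Per}(E;B)\le\operatorname{Per}(E';B)+C\rho^n$ whenever $B$ is a small ball of radius $\rho$ and $E\triangle E'\Subset B$. Then blow-ups at boundary points are perimeter-minimizing cones. The boundary is a $C^{1,1/2}$ hypersurface near every point with a half-space as a blow-up. The remaining singular set is empty for $n\le7$, and otherwise has dimension at most $n-8$.

**Spherical symmetrization** [CPS, Thms. 1.1 and 1.2]. Let $E$ have finite Euclidean volume and perimeter. Form $E^*$ by replacing each slice $E\cap\partial B_\rho$ with the cap of equal measure centred at $\rho e_1$, and let $\vartheta(\rho)$ be the angular radius of that cap. Then
$$\operatorname{Per}(E^*;\{|x|\in A\})\le\operatorname{Per}(E;\{|x|\in A\})\quad\text{for every Borel set }A\subset(0,\infty). \tag{5}$$
Suppose also that the radii at which both approximate limits of $\vartheta$ (upper and lower) lie in $(0,\pi)$ form an interval, and that $\vartheta\in W^{1,1}_{\rm loc}$ in its interior. Then $\operatorname{Per}(E)=\operatorname{Per}(E^*)$ implies that $E$ is a rotation of $E^*$.

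**Proposition 5.** *Minimizers exist. Let $E$ be a minimizer that is not a centred ball. After a rotation, $E=E^*$, and $\partial E\setminus\{0\}$ is a smooth hypersurface of revolution generated by a single curve $(r\cos\theta,r\sin\theta)$.*

*Parametrize this curve by arclength $s\in(0,L)$, $L\le\infty$, and let $\theta+\phi$ be the angle from $e_1$ to the outer normal. Then $0<\theta<\pi$, $0<\phi<\pi$, and for some $c>0$,*
$$r'=-\sin\phi,\qquad r\theta'=\cos\phi,\qquad r\phi'=cr^\alpha-\beta\cos\phi-(n-2)\cot\theta\,\sin\phi . \tag{6}$$
*The curve starts at $(r,\theta,\phi)=(R,0,0)$, and $r$ decreases to a limit $r_0$. For $r_0<r<R$ the slice of $E$ is the cap of angular radius $\theta$. Moreover $E\subset B_R$, and one of the following holds:*

- **(A)** *$r_0>0$, $L<\infty$, the curve ends with $(\theta,\phi)=(\pi,0)$, and $B_{r_0}\subset E$;*
- **(B)** *$r_0=0$;*
- **(C)** *$r_0>0$, $L<\infty$, the curve ends with $(\theta,\phi)=(0,\pi)$, and $B_{r_0}\cap E=\emptyset$.*

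*Proof.* **Existence.** Let $V(E)=1$, and put $A_j=\{2^j<|x|<2^{j+1}\}$ and $v_j=V(E\cap A_j)$. Since $l+n=\alpha+\beta>0$, there is a $j_0$, independent of $E$, such that $E$ fills at most half of $A_j$ for $j\ge j_0$. For such $j$, the relative isoperimetric inequality in $A_j$ gives
$$v_j\le v_j^{(n-1)/n}\le C\,2^{-j\eta}P(E),\qquad \eta=k-\tfrac{n-1}{n}\,l>0 .$$
So a minimizing sequence of unit volume loses no volume at infinity. It loses none at the origin, because $|x|^l$ is integrable there. Local BV compactness and lower semicontinuity give a minimizer. Also $I>0$, since a set with $P=0$ has volume $0$ or $\infty$.

**Boundedness.** Let $E$ be any minimizer, scaled so that $V(E)=1$, and let $v(\rho)=V(E\setminus B_\rho)$. For almost every $\rho$,
$$Iv^\gamma+I(1-v)^\gamma\le P(E\setminus B_\rho)+P(E\cap B_\rho)=I+2\rho^{1-\alpha}|v'| .$$
Since $(1-v)^\gamma\ge1-v$ and $v\to0$, we get $-v'\ge\frac I4\rho^{\alpha-1}v^\gamma$ for large $\rho$. As $\alpha>0$ and $\gamma<1$, the function $v$ vanishes at a finite radius.

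**Symmetrization and regularity.** Let $F=E^*$. Applying (5) to $E\setminus B_\epsilon$ and letting $\epsilon\to0$ shows that (5) holds for $E$. Integrating the radial weight gives $P(F)\le P(E)$. Hence $F$ is a minimizer, and equality holds in (5) for every $A$.

Every competitor $F'$ satisfies $P(F')\ge IV(F')^\gamma\ge P(F)-I\,|V(F')-1|$. The weights are smooth and positive away from $0$, so the regularity theorem applies to $F$ there.

A singular point off the axis would have an $(n-2)$-dimensional orbit of singular points, which is impossible. At a nonzero point of the axis, a blow-up is a minimizing cone of revolution. For $n\ge3$ its link consists of minimal latitude spheres, so it is the equator, and the cone is a half-space. Thus $\partial F\setminus\{0\}$ has no singular points.

The first variation of $P/V^\gamma$ gives
$$H+k\,\frac{x\cdot\nu}{|x|^2}=c\,|x|^{l-k},\qquad c=\frac{\gamma P(F)}{V(F)}>0, \tag{7}$$
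where $H$ is the sum of the principal curvatures. By elliptic regularity, $\partial F\setminus\{0\}$ is smooth. By symmetry, $\nu=\pm e_1$ wherever it meets the axis.

**The curve.** Let $R=\operatorname{ess\,sup}_F|x|$, so that $Re_1\in\partial F$. Follow the generating curve from this point for as long as it stays off the axis. The principal curvatures are
$$\kappa=\theta'+\phi'\quad\text{and}\quad\lambda=\frac{\sin(\theta+\phi)}{r\sin\theta},$$
the latter with multiplicity $n-2$. So (7) gives (6).

The indicator function of $F$ is nonincreasing in the polar angle. Hence $\sin\phi\ge0$, and $\phi\in[0,\pi]$ by continuity. If $\sin\phi=0$ at an interior point, then $\phi'=0$ there. By (6), $\phi=0$ and $cr^\alpha=\beta$ at that point. Uniqueness for (6) then shows that the curve generates $\partial B_R$. In that case $P(F)\ge P(B_R)$ and $F\subset B_R$, so $F=B_R$, and hence $E=B_R$.

Otherwise $0<\phi<\pi$, and $r$ strictly decreases to some $r_0\geq 0$. The curve crosses each sphere of radius $r\in(r_0,R)$ transversally, so the slice of $F$ there is the cap of angular radius $\theta$. If $r_0=0$, this determines $F$, and (B) holds.

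If $r_0>0$, the curve stays in a compact part of the smooth boundary. It therefore has finite length and ends on the axis, with $\sin\phi=0$. The sign of $\theta'$ at the endpoint leaves only $(\theta,\phi)=(\pi,0)$ or $(0,\pi)$. Let $\Omega$ be the bounded domain enclosed by the hypersurface that the curve generates.

- In the first case $F\subset\Omega$ and $P(F)\ge P(\Omega)$, so $F=\Omega$. This is (A).
- In the second case $\Omega\subset F$ and $P(F)=P(\Omega)+P(F\setminus\Omega)$. Strict subadditivity of $v\mapsto v^\gamma$ gives $F=\Omega$. This is (C).

**Return to $E$.** Equality holds in (5), so $E\setminus B_\epsilon$ and $F\setminus B_\epsilon$ have the same Euclidean perimeter for almost every $\epsilon\in(0,R)$. The angular radius for $F\setminus B_\epsilon$ lies in $(0,\pi)$ exactly on the interval $(\max\{r_0,\epsilon\},R)$, where it is smooth. So $E\setminus B_\epsilon$ is a rotation of $F\setminus B_\epsilon$. Its axis is determined by the slices near radius $R$, and so does not depend on $\epsilon$. Hence $E$ is a rotation of $F$. ∎

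## 4. Proof of Theorem 2 and Corollary 3

### 4.1. The three candidates

Given $p$ and $\theta_0$, put
$$\alpha=\theta_0/\pi,\qquad \beta=q\alpha,\qquad k=\beta-1,\qquad l=\alpha+\beta-2 .$$
This is a bijection from $\{p>0,\ \theta_0>0\}$ onto the range (2) for $n=2$. The conformal map $(r,\theta)\mapsto(r^\alpha,\alpha\theta)$ takes the upper half-plane onto the sector. It pulls weighted length back to $\alpha|x|^k\,d\mathcal H^1$ and weighted area back to $\alpha^2|x|^l\,dx$.

Adjoining the mirror image to a subset of the half-plane doubles its weighted area and its weighted relative perimeter. By Proposition 5 the planar problem has a minimizer symmetric in the $x_1$-axis. So minimizers exist in the sector, and they correspond exactly to the planar minimizers with this symmetry. The caps of a nonradial minimizer with this symmetry are centred on the positive or the negative $x_1$-axis.

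Now write (6) in the coordinates and arclength of the sector, and rename $c$. Up to reflection, an isoperimetric curve other than a centred arc satisfies
$$r'=-\sin\phi,\qquad r\theta'=\cos\phi,\qquad r\phi'=cr-q\cos\phi .$$
It also satisfies one of (A), (B), (C), where (A) now ends at $\theta=\theta_0$. Since $(r^q\cos\phi)'=cr^qr'$, there is a constant $c_2$ with
$$\cos\phi=c_1r+c_2r^{-q},\qquad c_1=\frac c{q+1}>0 .$$
If $c_2\ne0$, the bound $|\cos\phi|\le1$ forces $r_0>0$.

*Suppose $c_2<0$.* Then $\cos\phi$ is strictly increasing in $r$, so the curve ends as in (C). We have $(q\theta+\phi)'=c$, so $q\theta+\phi=cs$ and $L=\pi/c$. Also $(r^q\sin q\theta)'=qr^p\cos(q\theta+\phi)$. Since $\theta=0$ at both ends,
$$0=\int_0^{\pi/c}r(s)^p\cos(cs)\,ds .$$
But this integral is positive, because $r$ is strictly decreasing. So this case does not occur.

*Suppose $c_2=0$.* Then $\cos\phi=r/R$ and $\phi'=\theta'$. Hence $\phi=\theta$, and only (B) is possible. The curve is the full semicircle $r=R\cos\theta$.

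*Suppose $c_2>0$.* Dilate so that $c_1r+c_2r^{-q}$ attains its minimum $m$ at $r=1$. Then $\cos\phi=mW(\log r)$ with $0<m<1$, and the curve ends as in (A). Since $d\theta=-\cot\phi\;d\log r$, the curve is $\mathcal U_m$, and $\theta_0=T(m)$.

### 4.2. Their isoperimetric ratios

**The arc.** For $r=1$ we have $P=(p+2)V=\theta_0$, so $J=\theta_0$.

**The semicircle.** Here $P=\int_0^{\pi/2}\cos^p\theta\,d\theta$ and $(p+2)V=\int_0^{\pi/2}\cos^{p+2}\theta\,d\theta=bP$, where $b=q/(q+1)$. Its ratio is therefore
$$J_*=b^{-q}\,\frac{\sqrt\pi\,\Gamma(q/2)}{2\,\Gamma(\frac{q+1}2)}=M(q+1)=(q+1)\int_0^1\mu^q\,T(\mu)\,d\mu . \tag{8}$$
The middle equality follows from (3) and the duplication formula.

**The undulary.** Put $u=mW(t)$. With all integrals taken over $(t_-,t_+)$, we have
$$P=\int\frac{e^{qt}\,dt}{\sqrt{1-u^2}},\qquad N:=(q+1)V=\int\frac{e^{(q+1)t}\,u\,dt}{\sqrt{1-u^2}} .$$
Since $qu+du/dt=qme^t$,
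$$\frac d{dt}\Big(e^{qt}\sqrt{1-u^2}\Big)=q\,e^{qt}\,\frac{1-me^tu}{\sqrt{1-u^2}} .$$
Integrating gives $P=mN$, and hence $J=m^qP$.

Let $S(m)=\int e^{qt}\sqrt{1-u^2}\,dt$. Using $e^{qt}u=m(qe^{(q+1)t}+1)/(q+1)$, we obtain
$$P-S=\int\frac{e^{qt}u^2\,dt}{\sqrt{1-u^2}}=\frac{m(qN+T)}{q+1}.$$
Together with $P=mN$, this gives $P=(q+1)S+mT$.

For $mW<1$ we have
$$\sqrt{1-m^2W^2}=\int_m^{1/W}\frac{\mu W^2\,d\mu}{\sqrt{1-\mu^2W^2}} .$$
By Tonelli's theorem, $S(m)=\int_m^1(P-S)(\mu)\,d\mu/\mu$. Thus $S(1-)=0$ and $mS'=S-P=-qS-mT$. Equivalently, $(m^qS)'=-m^qT$. The ratio of $\mathcal U_m$ is therefore
$$m^qP=m^{q+1}T(m)+(q+1)\int_m^1\mu^q\,T(\mu)\,d\mu=\mathcal J_p\big(T(m)\big). \tag{9}$$
The last equality holds because $T$ is decreasing.

### 4.3. Comparison

The measure $(q+1)\mu^q\,d\mu$ on $(0,1)$ has total mass one. So (8) and Theorem 1 give $\Theta_1<J_*<\Theta_2$.

- If $\theta_0\le\Theta_1$, no $m$ satisfies $T(m)=\theta_0$, and $\theta_0<J_*$. Only the arc minimizes.
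- If $\theta_0\ge\Theta_2$, again no $m$ satisfies $T(m)=\theta_0$. The semicircle fits in the sector because $\Theta_2>\pi/2$, and $J_*<\theta_0$. Only the semicircle minimizes.
- If $\Theta_1<\theta_0<\Theta_2$, exactly one $m$ satisfies $T(m)=\theta_0$. We have $T>\theta_0$ on $(0,m)$ and $T<\theta_0$ on $(m,1)$. Hence $\mathcal J_p(\theta_0)<\min\{\theta_0,J_*\}$. By (9), only $\mathcal U_m$ minimizes.

In each case the minimum equals (1). This proves Theorem 2.

By Proposition 5, every planar minimizer is symmetric in the $x_1$-axis after a rotation, so it corresponds to a minimizer in the sector. The conditions $\theta_0\le\Theta_1$ and $\theta_0\ge\Theta_2$ become $\alpha\beta\le1$ and $1/\alpha+1/\beta\le2$. The planar perimeter and volume are $2/\alpha$ and $2/\alpha^2$ times those in the sector, which gives the formula for $I$. This proves Corollary 3. ∎

## 5. Higher dimensions: proof of Theorem 4

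Let $n\ge3$ and $k>0$, and put $\delta=l-k=\alpha-1$.

A centred ball satisfies all the conclusions of part 1. It is not a minimizer when $\delta\ge0$. Indeed, replacing the unit sphere by the radial graph $r=e^{\epsilon\sigma_1}$, $\sigma\in S^{n-1}$, changes $\log(P/V^\gamma)$ by
$$\frac{\epsilon^2}{2n}\,(n-1-\alpha\beta)+O(\epsilon^3),$$
and $\alpha\beta>n-1$ when $\delta\ge0$. So we may assume that $E$ is generated by a curve as in Proposition 5, with $x_0=Re_1$.

### 5.1. Comparison with the ball through the origin

**Lemma 6.** *If $\delta\ge0$, then $\phi\ge\theta$ and $\cos\theta\ge r/R$ along the curve. If $\delta\le0$, then $\phi\le\theta$ and $\cos\theta\le r/R$.*

*Proof.* Put $y=r\sin\theta$, $\omega=\theta+\phi$ and $\chi=\theta-\phi\in(-\pi,\pi)$. Then $y'=\cos\omega$, $\kappa=\omega'$ and $\lambda=\sin\omega/y$. By (7),
$$H=\kappa+(n-2)\lambda=cr^\delta-\frac{k\cos\phi}r .$$
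Define
$$Q=y^{n-1}(\lambda-\kappa)=(n-1)y^{n-2}\sin\omega-y^{n-1}H,\qquad Z=r^kQ .$$
Differentiating the second expression for $Q$ gives
$$Q'=(n-1)y^{n-2}\cos\omega\,\big(\kappa+(n-2)\lambda-H\big)-y^{n-1}H'=-y^{n-1}H' .$$
By (6), $(\cos\phi/r)'=(\sin\phi/r)\chi'$. Hence $H'=-(\sin\phi/r)(c\delta r^\delta+k\chi')$. Also $\chi'=2\cos\phi/r-\kappa$ and $2\cos\phi/r=\lambda+\sin\chi/y$. Combining these identities, we get
$$\chi'=\frac{\sin\chi}{y}+\frac{Z}{r^ky^{n-1}},\qquad Z'=r^{k-1}y^{n-2}\sin\phi\,\big(c\delta r^\delta y+k\sin\chi\big). \tag{10}$$

Since $|yH|\le cR^\alpha+k$, we have $|Z|\le Cy^{n-2}$. So $Z\to0$ at both ends of the curve, in each of the cases (A), (B), (C).

Choose $\varepsilon\in\{1,-1\}$ with $\varepsilon\delta\ge0$. Suppose that $(s_0,s_1)$ is a component of $\{s\in(0,L):\varepsilon\chi>0\}$. By the second equation in (10), $\varepsilon Z$ is strictly increasing on this interval.

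If $s_0=0$, then $Z(s_0+)=0$. Otherwise $\chi(s_0)=0$ and $\varepsilon\chi'(s_0)\ge0$, so the first equation in (10) gives $\varepsilon Z(s_0)\ge0$. In the same way, $\varepsilon Z(s_1-)\le0$. This contradicts strict monotonicity. Hence $\varepsilon\chi\le0$ everywhere.

The assertions about $\cos\theta$ follow from $(\cos\theta/r)'=-\sin\chi/r^2$ and the initial value $1/R$. ∎

If $\delta=0$, the lemma gives $\phi=\theta$ and $r=R\cos\theta$. Only (B) is possible, and $E=D$. This proves part 2.

For the other two parts we must exclude (B). Taking $r$ as the independent variable in (6) gives
$$\frac{d\theta}{dr}=-\frac{\cot\phi}r, \tag{11}$$
$$\frac d{dr}\big(r^\beta\cos\phi\big)=r^{\beta-1}\big(cr^\alpha-(n-2)\cot\theta\,\sin\phi\big), \tag{12}$$
$$\frac d{dr}(\phi+\beta\theta)=\frac{(n-2)\cot\theta}r-\frac{cr^{\alpha-1}}{\sin\phi}. \tag{13}$$
Put $c_1=c/(\alpha+\beta)$.

### 5.2. The case $l>k$

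Here $\alpha>1$. By Lemma 6, $\cos\theta\ge r/R>0$, which excludes (A).

Suppose that (B) holds. Since $\cot\theta>0$, integrating (12) from $0$ gives $\cos\phi\le c_1r^\alpha$. Hence $\cot\phi\le2c_1r^\alpha$ for small $r$. By (11), the function $\theta+Cr^\alpha$, with $C=2c_1/\alpha$, is nondecreasing in $r$ near $0$. Therefore $\theta$ has bounded variation near $r=0$. It has a limit $\theta_*\le\pi/2$ there, and $\theta\ge\theta_*-Cr^\alpha$.

If $\theta_*=\pi/2$, then $\cos\theta\le Cr^\alpha=o(r)$. This contradicts $\cos\theta\ge r/R$.

If $\theta_*<\pi/2$, the first term on the right of (13) has infinite integral near $0$, because $n\ge3$. The second term is integrable, since
$$\frac{r^{\alpha-1}}{\sin\phi}\le r^{\alpha-1}\big(1+|\cot\phi|\big)=r^{\alpha-1}+r^\alpha\Big|\frac{d\theta}{dr}\Big| .$$
This contradicts the boundedness of $\phi+\beta\theta$.

So (C) holds. Thus $\partial E$ is a smoothly embedded sphere and $0\notin\overline E$. The slice of $D$ at radius $r$ is the cap of angular radius $\arccos(r/R)\ge\theta$. Hence $E\subset D$, which proves part 3.

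### 5.3. The case $l<k$

Here $0<\alpha<1$. By Lemma 6, $\phi\le\theta$, which excludes (C).

We first show that $\phi<\pi/2$ everywhere. Wherever $\phi\ge\pi/2$ we also have $\theta\ge\pi/2$, and then (6) gives $\phi'>0$. So if $\phi$ ever reached $\pi/2$, it would increase strictly from then on. That is incompatible with (A). In case (B), equation (11) would give $d\theta/dr\ge\epsilon/r$ near $r=0$ for some $\epsilon>0$, which is impossible because $\theta$ is bounded. Hence $\phi<\pi/2$, and $\theta$ increases along the curve.

Suppose that (B) holds. If $\theta>\pi/2$ somewhere, then, since $n\ge3$, equation (13) gives $d(\phi+\beta\theta)/dr\le-\epsilon/r$ near $0$ for some $\epsilon>0$. This is impossible because $\phi+\beta\theta$ is bounded. Together with Lemma 6, this shows that $0\le\cos\theta\le r/R$. Hence
$$\frac\pi2-\theta=O(r)\qquad(r\to0). \tag{14}$$
Integrating (12) now gives $\cos\phi=c_1r^\alpha+O(r)$. Since $\alpha<1$, it follows that $\cot\phi\sim c_1r^\alpha$. By (11),
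$$\frac\pi2-\theta(r)=\int_0^r\cot\phi(\rho)\,\frac{d\rho}\rho\sim\frac{c_1}\alpha\,r^\alpha ,$$
which contradicts (14).

So (A) holds. Thus $\partial E$ is a smoothly embedded sphere, the origin is an interior point, and $x\cdot\nu=r\cos\phi>0$ on $\partial E$. Finally, $\theta\ge\arccos(r/R)$ and $B_{r_0}\subset E$ give $E\supset D$. This proves part 1. ∎
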